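# Interval orders and the completeness of Gödel modal calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Olivetti gave analytic calculi for the box fragment and the two diamond fragments of Gödel modal logic. They proved these calculi complete, and deduced Hilbert axiomatizations and PSPACE-completeness. We give a short proof of these results, for the same calculi. A counting argument assigns an interval to each atom of a saturated sequent, so that *every* choice of truth values from the intervals refutes the sequent. A countermodel is then built as for classical K, by treating each modal formula independently of the others.

## 1. Previous work and what is new

The main theorem of Metcalfe and Olivetti [MO] is the completeness of three cut-free calculi of sequents of relations. It is stated in §2, together with its two consequences. As far as I know, theirs is the only previous completeness proof for these calculi.

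The consequences have other proofs:

- Caicedo and Rodríguez [CR10] had already axiomatized two of the three fragments, using canonical models.
- The logics with both modalities were later axiomatized in [CR15, RV], and shown to be PSPACE-complete in [CMRR] through an alternative finite semantics.

There are also constraint calculi for related logics [BFK, FFGR]. These results do not establish the completeness of the calculi of [MO]. In particular, the canonical models use closure under modus ponens, which is not available in advance for a cut-free calculus.

The proof in [MO] transforms a valid saturated sequent in stages:

1. It characterizes valid atomic sequents by variable elimination, in a language with added truth constants (Lemmas 2.1, 2.2).
2. It separates off the modal part (Lemmas 4.3, 5.3).
3. It removes strict relations one at a time, using a second notion of saturation and an infinite model construction for each (Lemmas 4.4, 5.4).
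4. For fuzzy diamonds, it removes the relations ⊤ ≤ ◇A (Lemma 5.5).
5. It extracts modal premises by a sequence of mutually dependent rescalings (Lemmas 4.5, 5.6), and then reassembles the derivation.

**What is new is the proof.** The nine lemmas above are replaced by Lemmas 1 and 3 below. No constants are added, no relations are removed, and no rescaling depends on another. The two routine ingredients shared with [MO], saturation and rescaling, are proved here, so the completeness proof for the calculi relies on no cited result.

We also avoid a slip in [MO, Lemma 5.6]. As printed, with conjunctions, it fails for A₁ = A₂ = p∨q, B₁ = p, B₂ = q and C = D = ⊥.

Several ideas are borrowed. Lemma 1 adapts the classical representation of interval orders [F]. Reading lower and upper truth values off an unprovable hypersequent is an idea of Lahav and Avron [LA, L]. Squeezing a witness towards a threshold, and using the threshold as an edge weight, come from [CR10].

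## 2. The theorem

### Semantics

Formulas are built from countably many variables using ⊥, ⊤, ∧, ∨, → and one modality, □ or ◇. Put ¬A = A→⊥. On [0,1], interpret ⊥, ⊤, ∧, ∨ as 0, 1, min, max. Let s→t be 1 if s ≤ t, and t otherwise.

A *model* consists of a nonempty set W, a map R: W² → [0,1], and a value x(p) ∈ [0,1] for each world x and variable p. It is *crisp* if R takes only the values 0 and 1. Connectives are evaluated at each world, and

$$x(\Box A)=\inf_{y\in W}\,(Rxy\to y(A)),\qquad x(\Diamond A)=\sup_{y\in W}\,\min(Rxy,\,y(A)).$$

A *sequent* is a finite set of relations A ◁ B, where ◁ is < or ≤. The formulas A and B are the *sides* of the relation. Union of sequents is written with a bar.

A world *satisfies* a sequent if at least one of its relations is true there, and *refutes* it otherwise. A sequent is *valid* in a class of models if no world of such a model refutes it. A formula A is valid if ⊤ ≤ A is.

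### The calculi

The axioms are the sequents containing a relation A ≤ A. The structural rules are

$$\frac{S}{S\mid A\lhd B}\,(\mathrm{ew})\qquad \frac{S\mid\top\le\bot\mid\bot<\bot}{S}\,(\mathrm{cs})$$

$$\frac{S\mid A\le B\mid\top\le B}{S\mid A\le B}\,(\mathrm{wl})\qquad \frac{S\mid A\le B\mid A\le\bot}{S\mid A\le B}\,(\mathrm{wr})$$

$$\frac{T\mid A\le D\qquad T\mid C\lhd_1 B}{T}\,(\mathrm{com}),\quad\text{where } T=(S\mid A\lhd_1B\mid C\lhd_2D).$$

The logical rules, due to Baaz and Fermüller [BF], are as follows. An arbitrary context S is added to the conclusion and to each premise.

$$\begin{array}{l|l|l}
\text{conclusion}&\text{first premise}&\text{second premise}\\\hline
A\wedge B\lhd C& A\lhd C\mid B\lhd C&\\
C\lhd A\wedge B& C\lhd A& C\lhd B\\
A\vee B\lhd C& A\lhd C& B\lhd C\\
C\lhd A\vee B& C\lhd A\mid C\lhd B&\\
(A\to B)<C& B<A& B<C\\
C<(A\to B)& A\le B\mid C<B& C<\top\\
(A\to B)\le C& \top\le C\mid B<A& B\le C\\
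C\le (A\to B)& A\le B\mid C\le B&
\end{array}$$

For finite sets of formulas, Γ ≤ B denotes {A ≤ B : A ∈ Γ}, and A ◁ Δ denotes {A ◁ B : B ∈ Δ}. There are two exceptions: ∅ ≤ B denotes ⊤ ≤ B, and A ≤ ∅ denotes A ≤ ⊥. Correspondingly, min ∅ = 1 and max ∅ = 0. Modalities apply to sets elementwise.

The three calculi, called $\mathsf{SGK}_\Box$, $\mathsf{SGK}_\Diamond$ and $\mathsf{SGK}^{\mathsf F}_\Diamond$ in [MO], each have one further rule:

$$\frac{\Gamma\le B\mid\Pi\le\bot}{S\mid\Box\Gamma\le\Box B\mid\Box\Pi\le\bot}\,(\Box)$$

$$\frac{A\le\Delta\mid\bot<\Sigma\mid\top\le\Theta}{S\mid\Diamond A\le\Diamond\Delta\mid\bot<\Diamond\Sigma\mid\top\le\Diamond\Theta}\,(\Diamond)\qquad
\frac{A\le\Delta\mid\bot<\Sigma}{S\mid\Diamond A\le\Diamond\Delta\mid\bot<\Diamond\Sigma}\,(\Diamond^*)$$

We call these the *box*, *crisp diamond* and *fuzzy diamond* cases.

### The Hilbert systems

Take the axioms of intuitionistic propositional logic, the schema (A→B)∨(B→A), and modus ponens. Add the following.

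- **Box.** The axioms (K) □(A→B)→(□A→□B) and (Z) ¬¬□A→□¬¬A, and the rule "from A infer □A".
- **Both diamond cases.** The axioms (K) ◇(A∨B)→(◇A∨◇B), (Z) ◇¬¬A→¬¬◇A and (F) ¬◇⊥.
- **Crisp diamond.** The rule "from (A→B)∨C infer (◇A→◇B)∨◇C".
- **Fuzzy diamond.** The rule "from A→B infer ◇A→◇B".

**Theorem** ([MO, 4.6–4.9 and 5.7–5.9]). *Let validity refer to crisp models in the crisp diamond case, to all models in the fuzzy diamond case, and to either class in the box case. In each case:*

*(a) A sequent is valid if and only if it is derivable in the calculus.*

*(b) A formula is valid if and only if it is a theorem of the Hilbert system.*

*(c) Validity is PSPACE-complete.*

The paper [MO] also proves syntactic cut elimination for a separate hypersequent calculus. That argument is independent of this theorem and is not treated here.

## 3. Proof of (a)

### Soundness

By the definitions of min, max and →, a world satisfies the conclusion of a logical rule **if and only if** it satisfies all the premises.

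The structural rules also preserve satisfaction at each world. Only (com) needs comment. If x refutes T and satisfies both premises, then x(A) ≤ x(D) ≤ x(C) ◁₁ x(B). So x satisfies A ◁₁ B, a contradiction.

Suppose that x, in any model, refutes the conclusion of the box rule. Choose y with (Rxy → y(B)) < min x(□Γ). Then y(B) is less than both Rxy and min x(□Γ). Every formula A satisfies

$$y(A)\ge\min(Rxy,\,x(\Box A)).\tag{1}$$

Hence min y(Γ) > y(B), and y is positive on Π. So y refutes the premise.

Suppose that x refutes the conclusion of a diamond rule. Choose y with min(Rxy, y(A)) > max x(◇Δ). Every formula B satisfies min(Rxy, y(B)) ≤ x(◇B). Hence max y(Δ) < y(A), and y vanishes on Σ. In a crisp model Rxy = 1, so also y < 1 on Θ. Again y refutes the premise.

For completeness, it is now enough to use crisp models in the box case. In the rest of this section, models are crisp except in the fuzzy diamond case.

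### Intervals

An *atom* is a variable, a constant, or a formula whose main connective is the modality. A sequent S is *saturated* if all its sides are atoms and:

- **(S1)** S contains ⊤ ≤ ⊥ and ⊥ < ⊥.
- **(S2)** If S contains a ≤ b, it contains ⊤ ≤ b and a ≤ ⊥.
- **(S3)** If S contains a ◁₁ b and c ◁₂ d, it contains a ≤ d or c ◁₁ b.

**Lemma 1.** *Let S be saturated and not an axiom. Let P be its set of sides and N = |P|. There are nonempty intervals [ℓ(a), r(a)], for a ∈ P, with endpoints in {0, 1/N, …, 1}, such that:*

*(i) (a ≤ b) ∈ S if and only if ℓ(a) > r(b);*

*(ii) (a < b) ∈ S implies ℓ(a) ≥ r(b);*

*(iii) (⊥ < b) ∈ S if and only if r(b) = 0;*

*(iv) r(⊥) = 0 and ℓ(⊤) = 1.*

*In particular, a world x refutes S whenever ℓ(a) ≤ x(a) ≤ r(a) for all a ∈ P.*

*Proof.* Put U(b) = {a : (a ≤ b) ∈ S}. Since S is not an axiom, b ∉ U(b). Define

$$r(b)=\begin{cases}0&\text{if }(\bot<b)\in S,\\ 1-|U(b)|/N&\text{otherwise,}\end{cases}\qquad \ell(a)=\min\{r(c):c\in P,\ a\notin U(c)\}.$$

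The inequality ℓ ≤ r, item (iii), and the "if" part of (i) are immediate.

For (ii) and the rest of (i), let (a ◁ b) ∈ S. Choose c with (a ≤ c) ∉ S and ℓ(a) = r(c). There are two cases.

- Suppose (⊥ < c) ∈ S. Applying (S3) to a ◁ b and ⊥ < c gives (⊥ ◁ b) ∈ S. If ◁ were ≤, then (S2) would put ⊥ ≤ ⊥ in S. So ◁ is <, and r(b) = 0 = ℓ(a).
- Suppose (⊥ < c) ∉ S. For d ∈ U(c), applying (S3) to d ≤ c and a ◁ b gives d ∈ U(b). Thus U(c) ⊆ U(b). If ◁ is ≤, the inclusion is proper, because a ∈ U(b)∖U(c). Therefore r(b) ≤ 1 − |U(b)|/N ≤ r(c) = ℓ(a), and the second inequality is strict if ◁ is ≤.

For (iv), (S1) gives r(⊥) = 0 and, by (i), ℓ(⊤) > 0. If ⊤ ∉ U(c), then U(c) = ∅ by (S2), so r(c) is 0 or 1. Hence ℓ(⊤) = 1. ∎

### Rescaling

**Lemma 2.** *Let w be a world of a model, F a finite set of formulas, and 0 < t ≤ 1. Let J be a nonempty open subinterval of (0,1). Let J′ be either {1} or a nonempty open subinterval of (0,1) lying above J. Then there is a world w′ of a model, crisp if the first one is, such that for all A ∈ F:*

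- *if w(A) ∈ {0,1}, then w′(A) = w(A);*
- *if 0 < w(A) < t, then w′(A) ∈ J;*
- *if t ≤ w(A) < 1, then w′(A) ∈ J′.*

*Proof.* Put h(0) = 0 and h(1) = 1. Send the finitely many values in w(F) ∩ (0,t) strictly increasingly into J. Send those in w(F) ∩ [t,1) strictly increasingly into J′, or all to 1 if J′ = {1}. Extend h to [0,1] by linear interpolation.

Since h is continuous and nondecreasing, it preserves infima and suprema. It also preserves →. This is clear when s ≤ s′. When s > s′, either h(s) > h(s′) or both equal 1, and in both cases h(s)→h(s′) = h(s′).

Apply h to all values of R and of the variables, which preserves crispness. By induction on formulas, this applies h to the value of every formula at every world. Let w′ be w in the new model. ∎

### The countermodel

**Lemma 3.** *Let S be saturated and not an axiom. Suppose that every instance of the modal rule with conclusion S has a refutable premise. Then S is refutable.*

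*Proof.* Take the intervals of Lemma 1. Let F be the set of formulas A for which □A (respectively ◇A) belongs to P. Write $[\ell_A,r_A]$ for the interval of that modal atom. Let ε range over the rationals in (0, 1/(2N)).

We shall choose a family of worlds in pairwise disjoint models, and attach them as successors to a new root x. All other new values of R are 0, so values at the old worlds do not change. Put x(p) = ℓ(p) for variables p ∈ P, and x(p) = 0 for other variables. The constants lie in their intervals by (iv). It remains to choose the successors so that the modal atoms lie in theirs.

**Box.** For each B ∈ F with $\alpha:=r_B<1$, put

$$\Gamma=\{A\in F:\ell_A>\alpha\},\qquad \Pi=\{A\in F:\ell_A>0\}.$$

By (i) and (iv), S includes □Γ ≤ □B | □Π ≤ ⊥, also when Γ or Π is empty. So some world w refutes the corresponding premise. That is, t := min w(Γ) > w(B), and w is positive on Π.

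For each ε, apply Lemma 2 with J = (α, α+ε) and J′ = {1}, and attach the resulting world w′ with weight Rxw′ = 1. Then w′(B) < α+ε. Moreover, $w'(A)\ge\ell_A$ for every A ∈ F. This is trivial if $\ell_A=0$, and otherwise:

- if $0<\ell_A\le\alpha$, then w(A) > 0, so w′(A) > α;
- if $\ell_A>\alpha$, then w(A) ≥ t, so w′(A) = 1.

Thus every successor respects every lower bound, and $x(\Box A)\ge\ell_A$ for all A ∈ F. Letting ε → 0 gives $x(\Box B)\le r_B$ whenever $r_B<1$. For $r_B=1$ this is automatic.

**Diamonds.** For each A ∈ F with $\alpha:=\ell_A>0$, put

$$\Delta=\{B\in F:r_B<\alpha\},\quad \Sigma=\{B\in F:r_B=0\},\quad \Theta=\{B\in F:r_B<1\}.$$

By (i), (iii) and (iv), S includes ◇A ≤ ◇Δ | ⊥ < ◇Σ | ⊤ ≤ ◇Θ, also when some of the sets are empty. So some world w refutes the corresponding premise. That is, t := w(A) > max w(Δ), w vanishes on Σ, and in the crisp case w < 1 on Θ.

For each ε, apply Lemma 2 with J = (0, ε) and J′ = (α−ε, α). Attach the resulting world w′ with weight 1 in the crisp case and weight α in the fuzzy case. Its contribution to x(◇B) is

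$$m(B)=\min(Rxw',\,w'(B)).$$

Then m(A) > α−ε. Moreover, $m(B)\le r_B$ for every B ∈ F. This is trivial if $r_B=1$, and otherwise:

- if $r_B=0$, then w(B) = 0, so m(B) = 0;
- if $0<r_B<\alpha$, then w(B) < t, so $m(B)<\varepsilon<r_B$;
- if $\alpha\le r_B<1$, then m(B) ≤ α, because w(B) < 1 in the crisp case and the weight is α in the fuzzy case.

Thus every successor respects every upper bound, and $x(\Diamond B)\le r_B$ for all B ∈ F. Letting ε → 0 gives $x(\Diamond A)\ge\ell_A$ whenever $\ell_A>0$. For $\ell_A=0$ this is automatic.

In each case, x refutes S by Lemma 1. ∎

### Completeness

We derive a valid sequent by induction on its modal depth, the maximal nesting of modalities in it. Let n be the number of its subformulas, counting ⊥ and ⊤. Every sequent below consists of relations between these formulas, and there are 2n² such relations.

**Step 1.** The *size* of a relation is the number of binary connectives in it outside all modalities. While some side is not an atom, apply a logical rule backwards to a relation of maximal size. The premises are valid, by the equivalence noted under soundness. The chosen relation is replaced by smaller ones, so it never returns during this step. Hence there are at most 2n² applications on each branch.

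**Step 2.** If (S1), (S2) or (S3) fails, apply the corresponding rule (cs), (wl), (wr) or (com) backwards. Each premise properly includes the conclusion, so it is valid, and its sides are still atoms. After at most 2n² applications on each branch, the sequent is saturated.

**Step 3.** By Lemma 3, each resulting sequent is an axiom or follows by the modal rule from a valid premise. Steps 1 and 2 do not increase modal depth, so that premise has smaller modal depth than the original sequent. It is derivable by the induction hypothesis.

This proves (a). ∎

## 4. Proof of (b)

**Soundness.** For boxes, (1) gives

$$\min\bigl(Rxy,\,x(\Box(A\to B)),\,x(\Box A)\bigr)\le y(B)$$

for all y, which yields (K). If x(□A) > 0, then y(A) > 0 whenever Rxy > 0, which yields (Z).

For diamonds, if x(◇A) = 0, then y(A) = 0 whenever Rxy > 0, which yields (Z). For the crisp diamond rule, suppose that its premise is valid and x(◇C) < 1. Every successor y then has y(C) < 1, and hence y(A) ≤ y(B). So x(◇A) ≤ x(◇B).

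The remaining axioms and rules are immediate.

**Completeness.** We use the strong completeness of *propositional* Gödel logic [H, Theorem 4.2.17]. It says that, over countably many variables, if every valuation in [0,1] giving value 1 to all members of T gives value 1 to A, then A follows from T by the propositional axioms and modus ponens.

Let H be the Hilbert system in question, and regard modal atoms as propositional variables. An *H-valuation* is a propositional valuation giving value 1 to all theorems of H. By strong completeness, a formula with value 1 under all H-valuations is a theorem of H.

We show by induction on derivations that every derivable sequent is satisfied by all H-valuations. For the axioms and non-modal rules, the soundness argument of §3 applies unchanged. So suppose that all H-valuations satisfy the premise of the modal rule, and let v be an H-valuation.

*Box.* List Γ ∪ {¬¬C : C ∈ Π} as E₁, …, Eₖ. By the assumption on the premise, E₁→(⋯→(Eₖ→B)) has value 1 under all H-valuations, so it is a theorem. Necessitation and (K) give

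$$\min_i v(\Box E_i)\le v(\Box B).$$

If v(□C) = 0 for some C ∈ Π, then v satisfies the conclusion. Otherwise (Z) gives v(□¬¬C) = 1 for all C ∈ Π. Then min v(□Γ) ≤ v(□B), and again v satisfies the conclusion.

*Diamonds.* Put E = ⋁(Δ ∪ {¬¬C : C ∈ Σ}) and D = ⋁Θ, where ⋁∅ = ⊥. In the crisp case, the assumption on the premise makes (A→E)∨D a theorem. Hence (◇A→◇E)∨◇D is a theorem.

Suppose that v refutes the conclusion. Then (Z) gives v(◇¬¬C) = 0 for all C ∈ Σ, so (K) and (F) give

$$v(\Diamond E)\le\max v(\Diamond\Delta)<v(\Diamond A),\qquad v(\Diamond D)\le\max v(\Diamond\Theta)<1.$$

Thus v gives a theorem a value below 1, a contradiction. In the fuzzy case, omit Θ and the disjuncts D and ◇D.

Finally, if A is valid, then ⊤ ≤ A is derivable by (a). So A has value 1 under all H-valuations, and is a theorem. ∎

## 5. Proof of (c)

**Upper bound.** The derivation constructed in §3 has height O(n³), since the modal depth is less than n. Its sequents are subsets of a fixed set of 2n² relations.

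An alternating machine can therefore decide validity in polynomial time. It guesses a rule instance over these relations whose conclusion is the current sequent, and universally chooses a premise. It accepts if it reaches an axiom within the height bound. Alternating polynomial time equals PSPACE [CKS].

**Lower bound.** Validity in classical K is PSPACE-hard [Lad], with either modality as primitive. Adapting the translation in [MO], let A° result from A by inserting ¬¬ before every variable and every ◇.

Given a model M, form a classical model M′ with an edge wherever R > 0, and with p true wherever its value is positive. By induction on A, the value of A° at a world of M is the classical truth value of A at that world of M′. Every classical model is a crisp model M with M′ = M. Hence, in each of the three cases, A is valid in K if and only if A° is valid. ∎
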